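\documentclass[leqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\title{Asphericity of affinoids in de Rham cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{satz}{Theorem}[section]
\newtheorem{kor}[satz]{Corollary}
\newtheorem{lem}[satz]{Lemma}
\newtheorem{pro}[satz]{Proposition}
\newcommand{\pt}{\medskip\refstepcounter{satz}\noindent{\bf\thesatz}\ }
\newcommand{\pf}{{\sc Proof:} }
\newcommand{\cO}{\mathcal O}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{{\bf D}}
\newcommand{\T}{{\bf T}}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Conn}{Conn}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}

\begin{document}
\maketitle

\begin{abstract}
Every smooth affinoid dagger space over a $p$-adic field is a $K(\pi,1)$ for
de Rham cohomology. The coefficients are arbitrary integrable connections, with
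no Frobenius structure, convergence condition or non-Liouville hypothesis.
It follows that closed forms of any positive degree have primitives satisfying
linear differential equations without singularities.
\end{abstract}

\begin{center}{\bf Introduction}\end{center}

Let $k$ be a complete non-archimedean extension of $\Q_p$ and let $X$ be a smooth
affinoid $k$-dagger space. For discretely valued $k$, Grosse-Kl\"onne \cite{gk2}
proved that $H^*_{dR}(X)$ is finite dimensional, as is the cohomology of a complex
affine variety. One would like to know what homotopy type stands behind these
groups. This is a question about cohomology with coefficients in connections, and
there finiteness breaks down. It holds for overconvergent $F$-isocrystals
(Kedlaya \cite{kedfin}), but on the unit circle the connection $d+\alpha\,dx/x$
has infinite dimensional $H^1$ as soon as $\alpha\in\Z_p$ is a Liouville number.

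We show that the question nevertheless has a simple answer. Let $\Conn(X)$ be the
abelian category of all vector bundles of finite rank with integrable connection
on $X$.\\

{\bf Theorem A:} (=Theorem \ref{main}) {\it Let $X$ be a smooth affinoid
$k$-dagger space. For every $E\in\Conn(X)$ and every $i\ge0$ the canonical map
$$\Ext^i_{\Conn(X)}(\cO_X,E)\longrightarrow H^i_{dR}(X,E)$$
is bijective.}\\

Thus each class of degree $i>0$ is a product of $i$ classes of degree one, and it
dies in a larger connection of {\it finite rank}. This form of finiteness
survives the Liouville numbers. Nothing is assumed about the reduction of $X$.
The complex analogue is false: on ${\rm SL}_2(\mathbb C)$ all integrable
holomorphic connections are trivial, while $H^3\ne0$. The example of ${\bf P}^1$
shows that `affinoid' cannot be weakened to `quasi-compact'.\\

{\bf Corollary B:} (=Corollaries \ref{group} and \ref{poincare}) {\it Suppose in
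addition that $X$ is connected, and let $x\in X(k)$.

(a) If $\pi$ is the Tannaka group of $\Conn(X)$ at $x$, then
$H^*(\pi,E(x))\cong H^*_{dR}(X,E)$ for all $E$. The cohomological dimension of
$\pi$ is $\dim(X)$.

(b) Let $\mathcal P$ be the algebra of those formal germs at $x$ whose
derivatives of all orders generate a finite $\cO_X(X)$-module. Then the de Rham
complex of $\mathcal P$ is a resolution of $k$.}\\

The closest earlier result concerns the \'etale topology. Achinger \cite{ach}
proved that affinoids are $K(\pi,1)$'s for finite local systems, after Scholze
\cite[4.9]{sch} had treated $p$-torsion coefficients. For algebraic connections
the map in Theorem A was studied by Esnault and Hai \cite{eh}. Results in higher
dimension are available after shrinking the variety: see Artin \cite{art},
Beilinson \cite{bei} and, for regular connections on Artin neighbourhoods,
Kweon \cite[6.14]{kwe}. As far as we know, Theorem A was previously known only in
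dimension at most one, where it is formal. Part (b) of the corollary may be
compared with Berkovich's integration of $1$-forms \cite{ber}, which uses a much
smaller class of functions.

The proofs of Artin, Beilinson and Achinger go by induction, using a fibration in
curves for which the direct images are again local systems. For a $p$-adic
connection the cohomology of the fibres may be infinite dimensional, so this is
not available. Instead we multiply by an exponential $\exp(g)$ which converges
near $X$ but not on a larger neighbourhood. This produces a submodule whose
direct image is finite, and the quotient by it is concentrated at the boundary.
We arrange for the boundary to lie in two small polyannuli, and there we use:\\

{\bf Theorem C:} (=Theorem \ref{local}) {\it Suppose $|k^*|$ is countable, and
let $E$ be a connection on a polyannulus with coordinates $x_1,\ldots,x_n$. Put
$\theta_j=x_j\partial/\partial x_j$. Inside any non-empty open set of radii there
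is a closed polyannulus $P$ of positive width with the following property. Every
closed form of positive degree with coefficients in $E(P)$ becomes exact in some
$k[\theta_1,\ldots,\theta_n]$-module $V'\supset E(P)$ such that $V'/E(P)$ is
finite dimensional over $k$ and the $\theta_j$ are nilpotent on it.}\\

The $p$-adic Fuchs theorem of Christol and Mebkhout \cite{cm} requires
non-Liouville exponents and cannot be used here. We let sufficiently smooth
functions on $\Z_p^n$ act on the Robba part of $E(P)$, and exploit the fact that
$\Z_p^n-\{0\}$ is totally disconnected.

Section 0 recasts Theorem A as an effaceability statement. Section 1 reduces it
to the unit torus, by a device from \cite{ach}. Section 2 contains the proof of
Theorem C, and section 3 that of Theorem A and its consequences. The limits of
the result are stated in \ref{limits}.

\addtocounter{section}{-1}
\section{Connections on dagger spaces}

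We normalize $|p|=p^{-1}$. For dagger spaces we refer to \cite{gk1}. We write
$W_n$ for the algebra of overconvergent power series, $\D^n=\Sp(W_n)$ for the
closed unit polydisk, and $\T^n=\Sp(A_n)$ for its subdomain
$\{|x_1|=\ldots=|x_n|=1\}$. Three facts about a dagger algebra $A$ will be used.
Any $n$ power-bounded elements define a morphism $W_n\to A$. If $A\ne0$, there is
a finite injection $W_n\to A$ for some $n$. A morphism of dagger algebras is
finite if and only if its reduction is finite, the reduction of $A$ being the
ring of power-bounded elements modulo the topologically nilpotent ones. These are
\cite[1.9, 1.4, 1.12]{gk1}.

\pt Let $X=\Sp(A)$ be smooth. By a {\it connection} on $X$ we mean a finite
$A$-module $E$ with an integrable $k$-linear connection
$E\to E\otimes_A\Omega^1_A$. As $k$ has characteristic zero, such an $E$ is
projective. The connections form a rigid abelian tensor category $\Conn(X)$, and
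pullback along any morphism of smooth affinoids is exact. The groups
$H^i_{dR}(X,E)$ are computed by the complex $E\otimes_A\Omega_A^\bullet$. They
form a $\delta$-functor with $H^0_{dR}(X,E)=\Hom(\cO_X,E)$, and so they receive
canonical maps from the Yoneda groups $\Ext^i_{\Conn(X)}(\cO_X,E)$.

\pt\label{eff} We call $c\in H^i_{dR}(X,E)$ {\it effaceable} if it is killed by
some injection $E\to F$ in $\Conn(X)$. Pullbacks of effaceable classes are
effaceable. So are their images under morphisms $E\to E'$: use the pushout of
$F\leftarrow E\to E'$. We call $X$ {\it aspherical} if all classes of positive
degree, for all $E$, are effaceable.

\begin{lem}\label{formal} If $X$ is aspherical, then
$\Ext^i_{\Conn(X)}(\cO_X,E)\to H^i_{dR}(X,E)$ is bijective for all $i$ and $E$.
\end{lem}

\pf This is the usual induction on $i$, as in \cite{bei}. Let $i>0$, and write
$\Ext^i(E)$ for the left hand side. A class killed by an injection $E\to F$ comes
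from $H^{i-1}_{dR}(X,F/E)=\Ext^{i-1}(F/E)$, which gives surjectivity. Any
$e\in\Ext^i(E)$ is the boundary of some $e'\in\Ext^{i-1}(F/E)$, for a suitable
injection $E\to F$. If $e$ maps to zero, then $e'$ lifts to
$H^{i-1}_{dR}(X,F)=\Ext^{i-1}(F)$, and so $e=0$.

\section{Reduction to the torus}

A morphism $f:Y\to X$ of smooth affinoid dagger spaces will be called a {\it
covering} if it is finite and $f^*\Omega^1_X\to\Omega^1_Y$ is bijective.

\begin{lem}\label{transfer} Let $f:Y\to X$ be a morphism of smooth affinoid
dagger spaces.\\
(a) If $f$ is a covering and $X$ is aspherical, then $Y$ is aspherical.\\
(b) If $f$ is a covering, $\cO_X(X)\to\cO_Y(Y)$ is injective and $Y$ is
aspherical, then $X$ is aspherical.\\
(c) If $f$ has a section and $Y$ is aspherical, then $X$ is aspherical.
\end{lem}

\pf For a covering and $E\in\Conn(Y)$, the module $f_*E$ is a connection on $X$
with the same de Rham complex as $E$. The resulting identification of cohomology
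groups is the composite
$$H^i_{dR}(X,f_*E)\to H^i_{dR}(Y,f^*f_*E)\to H^i_{dR}(Y,E),$$
so (a) follows from \ref{eff}. In (b), let $c\in H^i_{dR}(X,E)$ and let
$f^*E\to F$ be an injection killing $f^*c$. Then $E\to f_*f^*E\to f_*F$ is an
injection killing $c$. In (c), every class on $X$ is the pullback of a class on
$Y$ along the section.

\begin{lem}\label{retract} For every smooth affinoid dagger space $X$ there are a
smooth affinoid dagger space $Y$, a morphism $Y\to X$ with a section, and a
covering $Y\to\D^n$.
\end{lem}

\pf Choose a closed immersion $X\to\D^n$. The tangent bundle of $X$ is then the
kernel of an idempotent matrix $e$ acting on $\cO_X^n$. For $\epsilon\in|k^*|$ put
$$Y_\epsilon=\{(x,v)\in X\times{\bf A}^n\mid e(x)v=v,\ \max|v_i|\le\epsilon\}.$$
This is an affinoid neighbourhood of the zero section in the vector bundle
${\rm im}(e)$, hence it is smooth of pure dimension $n$. The differentials of the
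functions $\xi_i=x_i+v_i$ form a basis of $\Omega^1$ along the zero section. On
the Zariski closed subset of $Y_1$ where they do not, the $v_i$ have no common
zero, so $\max|v_i|$ has a positive lower bound there. Thus for small $\epsilon$
the $d\xi_i$ form a basis of $\Omega^1$ on all of $Y=Y_\epsilon$.

The rest is Achinger's argument \cite[\S6]{ach}. Let $y_1,\ldots,y_n$ be the
images of the variables under a finite injection $W_n\to\cO_Y(Y)$, and write
$dy_i=\sum_jb_{ij}d\xi_j$. Choose $\lambda\in k^*$ with
$|\lambda\xi_i|_{\sup}<1$ for all $i$, and then a power $q$ of $p$ with
$|qb_{ij}|_{\sup}<|\lambda|$ for all $i,j$. The functions
$$w_i=y_i^q+\lambda\xi_i$$
have the same reductions as the $y_i^q$, so they define a finite morphism
$Y\to\D^n$. The matrix $\lambda^{-1}(\partial w_i/\partial\xi_j)$ differs from
the identity by a matrix of supremum norm $<1$. Hence this morphism is a
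covering.

\begin{pro}\label{reduce} Suppose that $\T^n$ is aspherical for all $n$ whenever
the value group of the ground field is countable. Then every smooth affinoid
dagger space over every $k$ is aspherical.
\end{pro}

\pf A connection on $\T^n$ and a closed form with coefficients in it are described
by finitely many Laurent series. They are therefore defined over the closure of a
countable subfield of $k$, which has countable value group. An effacement over
this field gives one over $k$ by base change. So $\T^n$ is aspherical over any $k$.

The functions $w_i=x_i^p+x_i^{-1}$ define a morphism $W_n\to A_n$ whose reduction
is finite and injective, and $dw_i/dx_i=px_i^{p-1}-x_i^{-2}$ is a unit. By
\ref{transfer}(b), $\D^n$ is aspherical. Now use \ref{retract} and
\ref{transfer}(a),(c).

\section{De Rham cohomology of small polyannuli}

In this section $|k^*|$ is countable and $n\ge1$.

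\pt For a compact convex polytope $S\subset\R^n$ let $\cO(S)$ be the completion of
$k[x_1^{\pm1},\ldots,x_n^{\pm1}]$ for the norm
$$\|f\|_S=\max_{s\in S}|f|_s,\qquad
\Big|\sum_ma_mx^m\Big|_s=\max_m|a_m|e^{\langle m,s\rangle}.$$
The maximum over $S$ is attained at a vertex. For $S'\subset S$ we have
$\cO(S)\subset\cO(S')$, and $A_n$ is the union of the $\cO(S)$ for the
neighbourhoods $S$ of $0$. Vectors and matrices carry the maximum norm. The
operators $\theta_j=x_j\partial/\partial x_j$ and $\binom{\theta_j}{l}$ have norm
$\le1$ on $\cO(S)$. A {\it box} is a product of $n$ compact intervals of positive
length.

Put $R=k[\theta_1,\ldots,\theta_n]$. A {\it connection over $S$} is a finite
projective $\cO(S)$-module $E$ with an action of $R$ satisfying the Leibniz rule.
We write $E(S')=\cO(S')\otimes_{\cO(S)}E$. For any $R$-module $V$ we have the
Koszul complex $K^\bullet(V)$ of forms in the $dx_j/x_j$ with coefficients in
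$V$, with differential $\sum_j(dx_j/x_j)\wedge\theta_j$. For a connection this is
the de Rham complex. It is acyclic if there are $R$-linear endomorphisms $u_j$ of
$V$ with $\sum_j\theta_ju_j=1$. We call $V$ a {\it torsion module} if each element
is killed by a power of the ideal $(\theta_1,\ldots,\theta_n)$.

\begin{satz}\label{local} Let $E$ be a connection over $S$ and let $U\subset S$ be
a non-empty open subset of $\R^n$. There is a box $P\subset U$ with the following
property. For every closed $c\in K^i(E(P))$, $i>0$, there is an $R$-module
$V'\supset E(P)$ such that $V'/E(P)$ is a torsion module of finite $k$-dimension
and $c$ is exact in $K^\bullet(V')$.
\end{satz}

The proof is given in \ref{endlocal}. We first split off the parts of $E$ on
which some $\theta_j$ is invertible.

\pt\label{robba} Call $s\in\R^n$ {\it generic} if its coordinates are
$\Q$-linearly independent modulo $\Q\log|k^*|$. Since $|k^*|$ is countable, every
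non-empty open set contains a box with generic vertices. For generic $s$ put
$F_s=\cO(\{s\})$, and let $\cO_s\subset F_s$ be the union of the $\cO(P)$ for the
boxes $P$ with $s$ in their interior. For $f\in\cO_s$ we have $\|f\|_P\to|f|_s$ as
$P$ shrinks to $s$. A non-zero series has a unique dominant term at $s$.
Therefore $F_s$ is a field, and $\cO_s$ is a dense subfield.

Fix $j$ and write $\theta=\theta_j$. A finite dimensional differential module $V$
over $(F_s,\theta)$ is called {\it Robba} if the operator norms on $V$ satisfy
$\limsup_l\|\binom{\theta}{l}\|^{1/l}\le1$, that is, if its intrinsic radius of
convergence is $1$. We call $V$ {\it Robba-free} if it has no non-zero Robba
subquotient. The field $F_s$ is the completion, for a Gauss norm, of a rational
function field in $x_j$ over a complete field. So the following classical results
apply.
\begin{itemize}
\item[(i)] Robba modules are stable under subquotients, duals and tensor products.
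Every $V$ is a direct sum $V_0\oplus V_1$ with $V_0$ Robba and $V_1$ Robba-free
(\cite[\S9.4 and 10.6.2]{ked}).
\item[(ii)] If $V$ is Robba of dimension $r>0$, then
$\|\binom{\theta}{l}\|\le C(1+l)^{r-1}$ for some $C$ and all $l$
(Dwork and Robba \cite{dr2}; see also \cite[IV.3]{dgs}).
\end{itemize}
In (i), the module $\Hom_{F_s}(V_0,V_1)$ is Robba-free. Indeed, a non-zero Robba
summand $H$ would give a non-zero horizontal map $H\otimes V_0\to V_1$. Its dual
$\Hom_{F_s}(V_1,V_0)$ is then Robba-free as well.

\begin{lem}\label{inverse} Let $V=F_s^r$ be Robba-free, with operator
$L=\theta+G$. There is a $\kappa>0$ with the following property. If
$G'\in M_r(\cO_s)$ and $|G'-G|_s<\kappa^{-1}$, then for all polytopes $P$
contained in a sufficiently small neighbourhood of $s$, the operator $\theta+G'$
on $\cO(P)^r$ has an inverse of norm $\le\kappa$.
\end{lem}

\pf We use an argument of Robba \cite{rob}. Give the ring $\mathcal D=F_s[\theta]$
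of differential operators its operator norm on $F_s$. Evaluation on the powers of
$x_j$ shows that $\|\sum_la_l\binom{\theta}{l}\|=\max_l|a_l|_s$. Regard
$\mathcal D^r$ as a space of row vectors. Then $\mathcal D^r/\mathcal D^rL$ is the
dual of $V$. The quotient of $\mathcal D^r$ by the closure of $\mathcal D^rL$ is a
normed $F_s$-vector space on which all $\binom{\theta}{l}$ have norm $\le1$. It is
thus a Robba quotient of $V^\vee$, hence zero. So there is a
$Q\in M_r(\mathcal D)$ with $\|QL-1\|<1$.

The anti-involution of $\mathcal D$ which fixes $F_s$ and sends $\theta$ to
$-\theta$ is isometric, because the $\binom{-\theta}{l}$ have norm $\le1$.
Combined with transposition, it takes $L$ to minus the operator of $V^\vee$. The
previous argument, applied to $V^\vee$, therefore gives $Q'$ with $\|LQ'-1\|<1$.
We may assume that the coefficients of $Q$ and $Q'$ are Laurent polynomials.

Choose $\kappa>\max(\|Q\|,\|Q'\|)$. The two inequalities remain true with
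$L'=\theta+G'$ in place of $L$. Now $Q$, $QL'-1$ and $L'Q'-1$ are finite sums
$\sum_la_l\binom{\theta}{l}$ with $a_l\in M_r(\cO_s)$. For $P$ near $s$, their
norms on $\cO(P)^r$ are hence smaller than $\kappa$, $1$ and $1$, respectively.
So $L'$ is invertible, with inverse $(QL')^{-1}Q$.\\

The next statement is a variant of the decomposition theorems of Dwork and Robba
\cite{dr1} and of Kedlaya and Xiao \cite{kx}. We prove it in the form we need.

\begin{pro}\label{split} In the situation of \ref{local} there are a box
$P\subset U$ and a decomposition of connections
$E(P)=E_0\oplus E_1\oplus\ldots\oplus E_m$ such that:\\
(a) on each $E_a$ with $a>0$, one of the $\theta_j$ is bijective;\\
(b) there are $C>0$ and $b\in\mathbb N$ with
$\|\binom{\theta_j}{l}\|\le C(1+l)^b$ on the Banach space $E_0$, for all $j$ and
$l$.
\end{pro}

\pf We use induction on the rank. Suppose first that $E(\{s\})$ is Robba for all
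generic $s\in U$ and all $\theta_j$. Choose a box $P\subset U$ with generic
vertices, and embed $E(P)$ as a direct summand of a free module. Its norm is then
the maximum of the norms at the vertices. So $E_0=E(P)$ satisfies (b), by
\ref{robba}(ii).

Otherwise there are a generic $s\in U$ and a $\theta=\theta_j$ such that
$E(\{s\})=V_0\oplus V_1$ as in \ref{robba}(i), with $V_1\ne0$. Choose bases of
$V_0$ and $V_1$, with connection matrices $G_0$ and $G_1$. Let $\kappa$ satisfy
\ref{inverse} for the three modules $V_1$, $\Hom(V_0,V_1)$ and $\Hom(V_1,V_0)$.
Approximate our basis by a basis of $E\otimes\cO_s$. In the new basis the
connection matrix has blocks $G_{00},G_{01},G_{10},G_{11}$ with entries in
$\cO_s$. If the approximation is close enough, then
$$|G_{00}-G_0|_s,\quad|G_{11}-G_1|_s,\quad|G_{01}|_s,\quad|G_{10}|_s$$
are smaller than $\kappa^{-1}$, and $V_0$ and $V_1$ are graphs of matrices of norm
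$<1$.

The graphs $\{(w,Zw)\}$ and $\{(Z'w,w)\}$ are stable under $\theta$ if and only if
\begin{align*}
\theta(Z)+G_{11}Z-ZG_{00}&=ZG_{01}Z-G_{10},\\
\theta(Z')+G_{00}Z'-Z'G_{11}&=Z'G_{10}Z'-G_{01}.
\end{align*}
Let $P\subset U$ be a small box with $s$ in its interior. Then our basis is a
basis of $E(P)$, and $\|G_{01}\|_P,\|G_{10}\|_P<\kappa^{-1}$. By \ref{inverse},
the linear operators on the left hand sides have inverses of norm $\le\kappa$. By
the contraction principle each equation has a unique solution of norm $\le1$, both
over $\cO(P)$ and over $F_s$, and this solution has norm $<1$. We obtain a
$\theta$-stable decomposition $E(P)=E'\oplus E''$. By uniqueness it induces
$V_0\oplus V_1$ over $F_s$.

Let $\Pi$ be the projector onto $E'$. For any $i$, the commutator
$[\theta_i,\Pi]$ is linear and commutes with $\theta$. It is off-diagonal, since
$\Pi^2=\Pi$. There are no non-zero $\theta$-horizontal maps between $V_0$ and
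$V_1$, so it vanishes over $F_s$, and hence over $\cO(P)$. Thus $E'$ and $E''$ are
connections.

The matrix of $\theta$ on $E''$ is $G_{11}+G_{10}Z'$, which at $s$ differs from
$G_1$ by less than $\kappa^{-1}$. After shrinking $P$, Lemma \ref{inverse} shows
that $\theta$ is bijective on $E''(P')$ for all boxes $P'\subset P$. It remains to
apply the induction hypothesis to $E'$ and the interior of $P$.

\begin{pro}\label{calculus} Let $V$ be a $k$-Banach space with commuting bounded
operators $\theta_1,\ldots,\theta_n$ satisfying the estimate in \ref{split}(b).
Then there is an $R$-module $J\supset V$ such that $J/V$ is a torsion module and
$H^i(K^\bullet(J))=0$ for all $i>0$.
\end{pro}

\pf (i) For $\nu\ge0$ let $\mathcal L_\nu$ be the algebra of functions
$f:\Z_p^n\to\Q_p$ such that for each $a$ the function $w\mapsto f(a+p^\nu w)$ is
given by an element of the Tate algebra in $w$. Let $\|f\|_\nu$ be the largest
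Gauss norm of these series. Write $t_1,\ldots,t_n$ for the coordinates on
$\Z_p^n$. By Amice's theorem \cite{ami}, the polynomials
$$\prod_{j=1}^n\lfloor l_j/p^\nu\rfloor!\binom{t_j}{l_j},\qquad l\in\mathbb N^n,$$
form an orthonormal basis of $\mathcal L_\nu$. For an integer $l\ge0$ and
$m=\lfloor l/p^{\nu+1}\rfloor$ we have
$$(1+l)^b\,\big|\lfloor l/p^\nu\rfloor!\big|\le p^{b(\nu+1)}(1+m)^bp^{-m}.$$
Consequently $t_j\mapsto\theta_j$ extends to a continuous algebra homomorphism
$f\mapsto f(\theta)$ from $\mathcal L_\nu$ to the bounded $R$-linear endomorphisms
of $V$, and
\begin{gather}\|f(\theta)\|\le C'p^{nb\nu}\|f\|_\nu\tag{$*$}\end{gather}
with $C'$ independent of $\nu$. These homomorphisms are compatible with the
inclusions $\mathcal L_\nu\subset\mathcal L_{\nu+1}$.

(ii) Let $\Sigma_{j,\nu}$ be the set of $t\in\Z_p^n$ such that
$\max_i|t_i|=p^{-\nu}$ and $j$ is the first index at which this maximum is
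attained. These sets partition $\Z_p^n-\{0\}$, and $\Sigma_{j,\nu}$ is a union of
cosets of $p^{\nu+1}\Z_p^n$. Put $N=nb+2$. Let $f_{i,j,\nu}$ be the function equal
to $t_i^N/t_j$ on $\Sigma_{j,\nu}$ and to zero elsewhere. It lies in
$\mathcal L_{\nu+1}$ and has norm at most $p^{-\nu(N-1)}$. By $(*)$ the series
$$u_{i,j}=\sum_{\nu\ge0}f_{i,j,\nu}(\theta)$$
converges. We have
\begin{gather}\sum_j\theta_ju_{i,j}=\theta_i^N,\qquad
\theta_m^Nu_{i,j}=\theta_i^Nu_{m,j}.\tag{$**$}\end{gather}
The second identity holds term by term. For the first, note that
$t_i^N-\sum_{\mu<\nu}\sum_jt_jf_{i,j,\mu}$ is $t_i^N$ times the characteristic
function of $p^\nu\Z_p^n$. This has norm $p^{-\nu N}$ in $\mathcal L_\nu$, so the
corresponding operator tends to zero by $(*)$.

(iii) From here on the argument is algebraic. Let
$$J_0=\Ker\Big(\bigoplus_iV[\theta_i^{-1}]\longrightarrow
\bigoplus_{i<m}V[\theta_i^{-1},\theta_m^{-1}]\Big)$$
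be the kernel of the \v Cech differential. By $(**)$, the endomorphisms
$\theta_i^{-N}u_{i,j}$ of the $V[\theta_i^{-1}]$ induce an endomorphism $u_j$ of
$J_0$, and $\sum_j\theta_ju_j=1$. So $K^\bullet(J_0)$ is acyclic. The map
$V\to J_0$ becomes bijective after inverting any $\theta_i$, so its kernel and
cokernel are torsion modules.

Let $I$ be an injective hull of the kernel over $R$. As $R$ is noetherian, $I$ is
again a torsion module. Moreover $H^i(K^\bullet(I))=\Ext^i_R(k,I)=0$ for $i>0$.
Extend the inclusion of the kernel to a map $V\to I$. Then $V\to J=J_0\oplus I$ is
injective and has the required properties.

\pt\label{endlocal} {\sc Proof of Theorem \ref{local}:} Take $P$ from
\ref{split}, and let $J\supset E_0$ be as in \ref{calculus}. The Koszul complex of
$J\oplus E_1\oplus\ldots\oplus E_m$ is exact in positive degrees, so $c=dh$ in it.
Let $V'$ be the $R$-module generated by $E(P)$ and the coefficients of $h$. Then
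$V'/E(P)$ is a finitely generated torsion module, hence finite dimensional over
$k$.

\section{The comparison theorem}

\pt\label{setup} Let $n\ge1$, and write $z=x_n$ and $\theta=\theta_n$. Let
$B\subset\R^{n-1}$ be a polytope (if $n=1$, then $\cO(B)=k$), and let
$0<\tau<\tau'$. We put
$$W=B\times[-\tau,\tau],\qquad W'=B\times[-\tau',\tau'],\qquad
C_\pm=B\times\{\pm\tau\}.$$
So $W$ describes a family of annuli over $B$, and $C_+$ and $C_-$ describe its two
boundary components.

\begin{lem}\label{twist} Let $E$ be a connection over $W'$. There is an
$\cO(B)$-submodule $M\subset E(W)$, stable under $R$, such that:\\
(a) $M/\theta M$ is a finite $\cO(B)$-module;\\
(b) the projection $E(W)\to E(W)/M$ is the composite of the restriction map and an
$R$-linear map $E(C_+)\oplus E(C_-)\to E(W)/M$.
\end{lem}

\pf Choose a surjection $\cO(W')^r\to E$, and lift the action of $\theta$ to an
operator $\theta+G$ on $\cO(W')^r$. Put $\kappa=\max(1,\|G\|_{W'})$. For a large
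integer $N$ prime to $p$ we can find $a\in k^*$ with
$$|a|e^{\tau N}<p^{-1/(p-1)},\qquad|a|e^{\tau'N}\ge2\kappa.$$
Let $g=a(z^N-z^{-N})$ and $\gamma=\theta(g)=aN(z^N+z^{-N})$. Then $u=\exp(g)$ is a
unit of $\cO(W)$. We set
$$M=u\,E(W')\subset E(W).$$
Since $\theta(ue)=u(\theta e+\gamma e)$, and $\theta_j(u)=0$ for $j<n$, this is an
$R$-module.

(a) The norm on $\cO(W')$ is $\|\sum f_jz^j\|=\max\|f_j\|_Be^{\tau'|j|}$. Apply
repeatedly the identities
\begin{align*}
z^j&=(z^N+z^{-N})z^{j-N}-z^{j-2N}&&(j\ge N),\\
z^j&=(z^N+z^{-N})z^{j+N}-z^{j+2N}&&(j<-N).
\end{align*}
They show that every $f\in\cO(W')^r$ can be written as $f=\gamma q+\rho$, where
$\rho$ lies in the closed submodule $\Lambda=\sum_{-N\le j<N}z^j\cO(B)^r$ and
$$\|\rho\|\le\|f\|,\qquad\|q\|\le|a|^{-1}e^{-\tau'N}\|f\|.$$
Hence $f=(\theta+G+\gamma)q+\rho+f'$, where $f'=-(\theta+G)q$ has norm at most
$\frac12\|f\|$. Iterating, we find
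$$\cO(W')^r=(\theta+G+\gamma)\cO(W')^r+\Lambda.$$
So $M/\theta M$ is a quotient of $\Lambda$.

(b) Put $C'_+=B\times[\tau,\tau']$ and $C'_-=B\times[-\tau',-\tau]$. Separating
the positive from the negative powers of $z$, one sees that restriction gives an
isomorphism of $\cO(W')$-modules
$$\cO(W)/\cO(W')\cong\cO(C_+)/\cO(C'_+)\oplus\cO(C_-)/\cO(C'_-).$$
Tensor this with $E$ and multiply by $u$. We find that restriction gives an
isomorphism
$$E(W)/M\cong E(C_+)/uE(C'_+)\oplus E(C_-)/uE(C'_-).$$
The submodules $uE(C'_\pm)$ are stable under $R$, so this isomorphism is
$R$-linear. Its inverse yields the map we want.

\begin{satz}\label{torus} If $|k^*|$ is countable, then $\T^n$ is aspherical for
all $n$.
\end{satz}

\pf We argue by induction on $n$, the case $n=0$ being trivial. Let $E$ be a
connection on $\T^n$ and let $c\in K^i(E)$ be closed, $i>0$. Both come from some
cube $S$ centred at $0$. For $S'\subset S$ we continue to write $E(S')$ for the
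sections of the connection over $S$.

(i) {\it Choice of the fibration.} Apply \ref{local} to the interior of $S$ to get
a box $P_+$. Apply it again to the interior of $-P_+$ to get a box $P_-$. The
interior of $-P_-$ contains a point $\tau v$ with $\tau>0$ and $v\in\Z^n$
primitive. Then $\pm\tau v$ is an interior point of $P_\pm$. A monomial change of
coordinates transforms polytopes linearly, and it changes neither the rings
$\cO(P_\pm)$, nor $R$, nor its ideal $(\theta_1,\ldots,\theta_n)$, nor the Koszul
complexes. So we may assume $v=(0,\ldots,0,1)$. Choose $\tau'>\tau$ and a small
cube $B\subset\R^{n-1}$ centred at $0$ such that, in the notation of \ref{setup},
$$W'\subset S,\qquad C_+\subset P_+,\qquad C_-\subset P_-.$$
Take $M$ from \ref{twist}, and put $V=E(P_+)\oplus E(P_-)$. By \ref{twist}(b) we
get an $R$-linear map $\lambda:V\to E(W)/M$ which sends
$c_V=(c|_{P_+},c|_{P_-})$ to $c$ mod $M$. By the choice of $P_\pm$ there are an
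$R$-module $V'\supset V$, an integer $l\ge1$ and an $h\in K^{i-1}(V')$ with
$$\dim_k(V'/V)<\infty,\qquad\theta^lV'\subset V,\qquad dh=c_V.$$

(ii) {\it Formal primitives along the fibres.} Taylor expansion at $z=1$ embeds
$\cO(W)$ in $\cO(B)[[z-1]]$ and $A_n$ in $A_{n-1}[[z-1]]$. Put
$$\hat E=E(W)\otimes_{\cO(W)}\cO(B)[[z-1]],\qquad
\hat E^\dagger=E\otimes_{A_n}A_{n-1}[[z-1]].$$
These are $R$-modules. By projectivity we have
$E(W)\subset\hat E\subset\hat E^\dagger$ and $E\subset\hat E^\dagger$. By the
formal Cauchy theorem, $\theta$ is surjective on $\hat E$, and its kernel $E_1$
is isomorphic to $\hat E/(z-1)\hat E$. In particular $E_1$ is a finite
$\cO(B)$-module. For $j\ge0$ set
$$M_j=\{w\in\hat E\mid\theta^jw\in M\}.$$
This is an increasing sequence of $\cO(B)$-modules stable under $R$, with $M_0=M$.
The sequence
$$E_1\longrightarrow M_1/M\stackrel{\theta}{\longrightarrow}M/\theta M
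\longrightarrow0$$
is exact, and $\theta$ induces isomorphisms $M_{j+1}/M_j\cong M_j/M_{j-1}$ for
$j\ge1$. By \ref{twist}(a), all $M_j/M$ are therefore finite $\cO(B)$-modules.

(iii) {\it Removing the boundary.} The map $\theta^l:\hat E/M_l\to\hat E/M$ is
bijective. So there is a unique $R$-linear map
$$\psi:V'\to\hat E/M_l\qquad\mbox{with}\qquad
\theta^l\psi(w)=\lambda(\theta^lw).$$
On $V$ it is the reduction of $\lambda$ modulo $M_l$. Its image is thus contained
in the image of $E(W)+H$, for some finite dimensional $k$-subspace
$H\subset\hat E$ mapping into $\psi(V')$. In particular $E(W)+M_l+H$ is stable
under $R$. Lift $\psi(h)$ to a form $\tilde h$ with coefficients in $E(W)+H$. Since
$d\psi(h)=\psi(c_V)$ is the class of $c$, the closed form
$$c'=c-d\tilde h$$
has coefficients in $M_l$.

(iv) {\it Descent to the base.} Write $c'=(dz/z)\wedge\alpha+\beta$, where
$\alpha$ and $\beta$ do not involve $dz/z$. Choose a form $\tilde\alpha$ not
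involving $dz/z$, with coefficients in $M_{l+1}$, such that
$\theta\tilde\alpha=\alpha$. Then
$$c''=c'-d\tilde\alpha$$
is closed and does not involve $dz/z$. Its coefficients are therefore killed by
$\theta$. So $c''$ defines a closed $i$-form on $\T^{n-1}$ with coefficients in the
connection $E_1^\dagger=A_{n-1}\otimes_{\cO(B)}E_1$.

Let $F\subset\hat E^\dagger$ be the $A_n$-module generated by $E(W)+M_{l+1}+H$. It
contains $E$ and is stable under $R$. It is finitely generated, because
$M\subset E$, because $M_{l+1}/M$ is finite over $\cO(B)\subset A_n$, and because
$H$ is finite dimensional. Thus $F$ is a connection on $\T^n$.

In $H^i_{dR}(\T^n,F)$ we have $[c]=[c'']$. This is the image of
$[c'']\in H^i_{dR}(\T^{n-1},E_1^\dagger)$ under pullback to $\T^n$, followed by the
horizontal map $A_n\otimes_{A_{n-1}}E_1^\dagger\to F$. By the induction hypothesis
and \ref{eff}, it is killed by an injection $F\to F'$. Then $E\to F'$ kills $[c]$.

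\begin{satz}\label{main} Let $k$ be any complete non-archimedean extension of
$\Q_p$, and let $X$ be a smooth affinoid $k$-dagger space. Then $X$ is aspherical,
and for all $E,E'\in\Conn(X)$ and all $i\ge0$ we have
$$\Ext^i_{\Conn(X)}(E',E)\cong H^i_{dR}(X,E'^\vee\otimes E).$$
\end{satz}

\pf Asphericity follows from \ref{torus} and \ref{reduce}. For $E'=\cO_X$ the
isomorphism is \ref{formal}. The general case follows, since the exact functors
$E'\otimes(.)$ and $E'^\vee\otimes(.)$ are adjoint.

\pt Let $X=\Sp(A)$, and let $D_A$ be the ring of differential operators of finite
order on $X$. By the Spencer resolution \cite[\S1]{gk2}, the right hand side in
\ref{main} is $\Ext^i_{D_A}(E',E)$. So $D^b(\Conn(X))$ is equivalent to the full
subcategory of $D^b(D_A)$ formed by the complexes whose cohomology is finite over
$A$.

\begin{kor}\label{group} Let $X$ be a connected smooth affinoid dagger space, let
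$x\in X(k)$, and let $\pi$ be the Tannaka group of $\Conn(X)$ for the fibre functor
at $x$. Then $H^*(\pi,E(x))\cong H^*_{dR}(X,E)$ for all $E\in\Conn(X)$, and $\pi$
has cohomological dimension $\dim(X)$.
\end{kor}

\pf The cohomology of $\pi$ with finite dimensional coefficients is computed by
the Yoneda groups in its category of finite dimensional representations. So the
first claim is \ref{main}. It gives the upper bound $r=\dim(X)$. It remains to
find an $E$ with $H^r_{dR}(X,E)\ne0$.

Choose $t_1,\ldots,t_r\in\cO_X(X)$ which are local coordinates at $x$. They map
some neighbourhood of $x$ isomorphically onto a closed polydisk, say of radius
$\epsilon$. Choose $\lambda\in k$ with $|\lambda|>\epsilon^{-2}$, and let $E=\cO_X$
with the connection $d+\lambda\sum_jt_jdt_j$. Put $\mu_m=0$ for odd $m$, and
$\mu_{2m}=(-\lambda)^{-m}\prod_{a=1}^m(2a-1)$. The formal Gaussian integral
$$\sum_ma_mt^m\,dt_1\wedge\ldots\wedge dt_r\longmapsto
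\sum_ma_m\mu_{m_1}\cdots\mu_{m_r}$$
is a continuous functional on the $r$-forms on this polydisk. It kills the exact
forms, because $m\mu_{m-1}+\lambda\mu_{m+1}=0$ for all $m\ge0$. It takes the value
$1$ on $dt_1\wedge\ldots\wedge dt_r$. So this form is not exact on $X$.

\begin{kor}\label{poincare} Let $X=\Sp(A)$ and $x$ be as in \ref{group}. Let
$\mathcal P$ be the set of $f\in\hat\cO_{X,x}$ such that $D_Af$ is a finite
$A$-module. Then $\mathcal P$ is an $A$-algebra, and the sequence
$$0\to k\to\mathcal P\to\mathcal P\otimes_A\Omega^1_A\to
\mathcal P\otimes_A\Omega^2_A\to\ldots$$
is exact.
\end{kor}

\pf $\mathcal P$ is the filtered union of the connections contained in
$\hat\cO_{X,x}$. It is an algebra because $\Conn(X)$ has tensor products.
Exactness at $\mathcal P$ is clear. A closed form of positive degree has its
coefficients in some connection $E\subset\hat\cO_{X,x}$. By \ref{main} it becomes
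exact in some $F\supset E$. By the formal Cauchy theorem, the horizontal maps from
a connection to $\hat\cO_{X,x}$ correspond to the linear forms on its fibre at $x$.
So the inclusion of $E$ extends to a horizontal map $F\to\hat\cO_{X,x}$. The image
of this map lies in $\mathcal P$.

\pt Suppose that $k$ is discretely valued. By \ref{group}, the finite dimensional
algebra $H^*_{dR}(X)$ of \cite{gk2} is the cohomology algebra of the affine group
scheme $\pi$. This applies in particular to Monsky-Washnitzer cohomology.

The cohomology of a smooth projective variety $Y\subset{\bf P}^N$ arises in the
same way, by Jouanolou's device. Let $X$ be the space of idempotent
$(N+1)\times(N+1)$-matrices of rank one whose entries have absolute value $\le1$
and whose image lies in $Y$. It is Zariski closed in a polydisk, hence affinoid.
Over each $Y_i=Y\cap\{|x_j|\le|x_i|\mbox{ for all }j\}$ it is isomorphic to
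$Y_i\times\D^N$. So $X$ is smooth, and $H^*_{dR}(Y)\cong H^*_{dR}(X)$ by the
K\"unneth formula \cite[2.1]{gk2} and a \v Cech argument.

\pt\label{limits} Theorem \ref{main} concerns the category of all connections. If
$E$ is an overconvergent isocrystal, or has a Frobenius structure, we do not prove
that the effacing connection can be chosen with the same property. Overconvergence
is used to produce the annuli in \ref{torus}, and nothing is claimed for the
ordinary structure sheaf. Nor do we determine the dimensions of the groups
$H^i_{dR}(X)$: their expected equality with the $\ell$-adic Betti numbers is not
addressed here.

\end{document}
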